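\documentclass[a4paper,bibliography=totoc]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\Lh}{L^2(\hat\mu)}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}

\title{A divergence lemma for event chains and optimal relaxation of gradient fields on arbitrary graphs}
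\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Event chain Monte Carlo is a non-reversible lift of an overdamped Langevin diffusion in which a single coordinate moves and occasionally hands the motion over to a neighbour. Simulations suggest that it removes the critical slowing down of massless lattice fields, which even optimally tuned Hamiltonian dynamics only reduces by a square root. We prove this for uniformly convex gradient fields. Consider any connected graph with $N$ vertices, and let $\sigma^2$ be the largest diagonal entry of its Green function. If the motion is additionally handed over at a constant rate of order $\sigma$, then the relaxation time is of order $N\sigma$, and no choice of rates does better. On a torus of side length $n$, this amounts to $\sqrt n$, $\sqrt{\log n}$ and a bounded number of sweeps in dimension one, two and at least three, compared with $n$ sweeps for Hamiltonian dynamics. Without the additional jumps, bounded observables relax in polylogarithmically many sweeps in every dimension $d\geq2$. The key tool is a divergence lemma in the metric given by the Dirichlet energy of the field.
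\end{abstract}

\section{Introduction}

Breaking reversibility can speed up the convergence of a Markov process considerably. This phenomenon is described by the theory of lifts, developed for Markov chains in \cite{DHN,CLP} and for diffusions by Eberle and L\"orler \cite{EL1}. A lift can shorten the relaxation time by no more than a square root. Building on the variational approach to hypocoercivity \cite{AAMN,CLW}, it is shown in \cite{EL2} that Langevin dynamics and randomised Hamiltonian Monte Carlo attain this bound on Riemannian manifolds whose curvature is not too negative. For a massless lattice field in a box of side length $n$, they replace the relaxation time $n^2$ of the overdamped dynamics by $n$. Critical slowing down is thereby reduced, but it is not removed.

Event chain Monte Carlo (ECMC) \cite{BKW,PdW,MKK} is a lift of a different kind. Only one coordinate moves at any time, and when one of its interaction terms vetoes the move, the interaction partner takes over. Simulations of Lei and Krauth \cite{LK} indicate that spin waves relax under ECMC with dynamical exponent close to zero, see also \cite{Krauth}. The algorithm thus appears to outperform Hamiltonian dynamics by a power of the system size, using nearest-neighbour information only. To our knowledge, this has not been proved. The closest rigorous result \cite{EL3} concerns the Gaussian field on a cycle of length $n$. It gives a lower bound of order $n^{3/2}$ on the relaxation time, and an upper bound of order $n^2$ for a modified dynamics.

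The aim of this paper is to determine the relaxation time of suitably tuned ECMC up to a constant factor, on every graph and for all uniformly convex gradient interactions.

\medskip
Let $(\Lambda,E)$ be a finite connected simple graph with $N\geq2$ vertices. We fix an orientation $e=(x,y)$ of every edge and write $\nabla_e\phi=\phi_x-\phi_y$. On the space $H=\{\phi\in\R^\Lambda\colon\sum_x\phi_x=0\}$ we consider the probability measure
\begin{equation*}
  \mu(\diff\phi)\propto\exp(-U(\phi))\diff\phi\,,\qquad U(\phi)=\sum_{e\in E}V_e(\nabla_e\phi)\,,\qquad 1\leq V_e''\leq\kappa\,.
\end{equation*}
The Gaussian free field corresponds to $\kappa=1$. The force on the edge $e=(x,y)$ is $F_e=V_e'(\nabla_e\phi)$, and we put $F_{xy}=-F_{yx}=F_e$. In this introduction the potentials are even.

The state of ECMC is a pair $(\phi,x)\in H\times\Lambda$. The height at the active vertex $x$ rises at unit speed. Since we keep the field centred, $\phi$ moves in the direction $b_x=1_{\{x\}}-\frac1N\in H$, and we write $\partial_x$ for the derivative along $b_x$. The activity jumps to a neighbour $y$ at rate $\gamma+F_{xy}^+$, where $\gamma\geq0$. With $f_x=f(\cdot,x)$, the generator is
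\begin{equation}\label{eq:gen}
  (\hat Lf)_x=\partial_xf_x+\sum_{y\sim x}\big(\gamma+F_{xy}^+\big)(f_y-f_x)\,.
\end{equation}
It leaves $\hat\mu=\mu\otimes\mathrm{Unif}(\Lambda)$ invariant. The classical algorithm has $\gamma=0$. A positive $\gamma$ is a local refreshment of the active vertex. Equivalently, one runs the classical algorithm after adding the two cancelling terms $\pm\gamma\nabla_e\phi$ to $U$ as separate interactions. The active vertex is a \emph{true self-avoiding walk} \cite{APP,HTV}, and $\phi$ is its centred local time profile.

Following \cite{EL1}, the relaxation time of the transition semigroup $(\hat P_t)_{t\geq0}$ is
\begin{equation*}
  t_\rel(\hat P)=\inf\big\{t\geq0\colon\norm{\hat P_tf}_{\Lh}\leq\eul^{-1}\norm{f}_{\Lh}\text{ for all }f\in L^2_0(\hat\mu)\big\}\,,
\end{equation*}
where $L_0^2$ denotes the functions with mean zero. Let $G$ be the pseudo-inverse of the graph Laplacian, and set
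\begin{equation*}
  \sigma^2=\max_{x\in\Lambda}G(x,x)\,.
\end{equation*}
This is the largest variance of a single height in the Gaussian free field. Our main result, Theorem~\ref{thm:main}, states that for every $\gamma>0$,
\begin{equation}\label{eq:main}
  \frac{N\sigma}{12\kappa}\ \leq\ t_\rel(\hat P)\ \leq\ N\Big(15\gamma+\frac{350\,\kappa^2\sigma^2}{\gamma}\Big)\,.
\end{equation}
For $\gamma=5\kappa\sigma$, both sides are of order $N\sigma$. The lower bound only expresses that each height has to travel one standard deviation. The upper bound says that this much motion already decorrelates \emph{every} observable. In Theorem~\ref{thm:zero} we also treat the classical algorithm, for bounded observables.

Call $N$ units of time for ECMC a \emph{sweep}. For dynamics in which all coordinates move at once, a sweep is one unit of time. On the torus $\Z_n^d$, the orders of the relaxation times in sweeps are as follows.
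\begin{center}
\begin{tabular}{l|ccc}
 & $d=1$ & $d=2$ & $d\geq3$\\\hline
overdamped Langevin diffusion & $n^2$ & $n^2$ & $n^2$\\
Langevin dynamics, randomised HMC \cite{CLW,LW,EL1,EL2} & $n$ & $n$ & $n$\\
ECMC with $\gamma=5\kappa\sigma$ & $\sqrt n$ & $\sqrt{\log n}$ & $1$\\
ECMC with $\gamma=0$, bounded observables, at most & $n\sqrt{\log n}$ & $(\log n)^{3/2}$ & $\sqrt{\log n}$
\end{tabular}
\end{center}
In particular, for $d\geq3$ and any fixed $\gamma>0$, a bounded expected number of jumps per vertex suffices.

\medskip
Let us explain how this fits with the square-root bound. A process with generator $\hat L$ is a \emph{second-order lift} \cite{EL1} of a reversible diffusion with Dirichlet form $\mathcal E$ if functions $u,v$ of the position alone, taken from a core of $\mathcal E$, lie in the domain of $\hat L$ and satisfy
\begin{equation}\label{eq:lift}
  (\hat Lu,v)_{\Lh}=0\qquad\text{and}\qquad\tfrac12(\hat Lu,\hat Lv)_{\Lh}=\mathcal E(u,v)\,.
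\end{equation}
As observed in \cite{EL3} for the cycle, ECMC is a lift of the overdamped Langevin diffusion slowed down by the factor $N$. On $\Z_n^d$, the square-root bound therefore only forces a relaxation time of order $\sqrt N\,n$, which is at most of the order of one sweep if $d\geq2$.

Upper bounds for lifts are usually obtained by solving a divergence equation in the geometry of the lifted diffusion. For ECMC, we solve it in a different geometry. We equip $H$ with the metric given by the Dirichlet energy $\sum_e(\nabla_e\phi)^2$. In this metric, $\mu$ has Bakry-\'Emery curvature at least one on every graph, and the corresponding diffusion is the Fourier-accelerated Langevin dynamics. A function on $H\times\Lambda$ splits into a function on $H$ and a vector field on $H$, and the jumps of the active vertex dissipate the energy norm of this vector field. Hence the walk provides, by itself, the non-local preconditioning of Fourier acceleration. The main work is to show that the transport part of $\hat L$ is bounded by a multiple of $\sigma$ in this geometry.

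\medskip
In Section~\ref{sec:prelim} we introduce the energy metric and collect the analytic tools. The divergence lemma is proved in Section~\ref{sec:div}. In Section~\ref{sec:opt} we derive a space-time Poincar\'e inequality from it and prove the bounds on relaxation times. Two auxiliary proofs are given in Appendix~\ref{sec:app}.

\section{Preliminaries and the energy metric}\label{sec:prelim}

We write $\Ex$ for integration with respect to $\mu$. The following is assumed throughout.

\begin{assu}\label{ass}\mbox{}
\begin{enumerate}[(i)]
  \item \textbf{Uniform convexity.} $V_e\in C^2(\R)$ and $1\leq V_e''\leq\kappa$ for all $e\in E$.
  \item \textbf{Centred forces.} $\Ex F_e=0$ for all $e\in E$.
\end{enumerate}
\end{assu}

\begin{rema}
Condition (ii) holds for even potentials, and it never restricts the measure $\mu$. Indeed, $\sum_e\Ex[F_e]\nabla_eh=\Ex[\diff U(h)]=0$ for all $h\in H$. Replacing $V_e(s)$ by $V_e(s)-\Ex[F_e]s$ therefore leaves $U$ unchanged and centres the forces. Such linear terms are known as factor fields \cite{LKM}.
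\end{rema}

From now on, $H$ is a Euclidean space with the inner product and norm
\begin{equation*}
  \langle h,h'\rangle=\sum_{e\in E}\nabla_eh\,\nabla_eh'\,,\qquad|h|=\langle h,h\rangle^{1/2}\,.
\end{equation*}
Gradients and Jacobians with respect to this metric are denoted by $D$, and $|Dg|$ is the Hilbert-Schmidt norm of the Jacobian of a vector-valued function $g$. We write $\norm{g}^2=\Ex|g|^2$ and $\norm{g}_{1,2}^2=\norm{g}^2+\norm{Dg}^2$. The Sobolev space $H^{1,2}(\mu)$ is the completion of $C_c^\infty$ in the latter norm. By Assumption~\ref{ass}(i),
\begin{equation}\label{eq:hess}
  |h|^2\leq D^2U(h,h)\leq\kappa|h|^2\qquad\text{for all }h\in H\,,
\end{equation}
and the map $F\colon H\to\ell^2(E)$ is $\kappa$-Lipschitz.

The vector $\rho_x=G(x,\cdot)\in H$ represents evaluation at $x$, i.e.\ $\langle\rho_x,h\rangle=h_x$. Hence
\begin{equation}\label{eq:sup}
  |\rho_x|^2=G(x,x)\leq\sigma^2\qquad\text{and}\qquad|h_x|\leq\sigma|h|\,.
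\end{equation}
For $e=(x,y)$ and $h\in\R^\Lambda$ we set $\bar h_e=\frac12(h_x+h_y)$, as well as
\begin{equation*}
  k_e=\rho_x-\rho_y\qquad\text{and}\qquad\bar\rho_e=\tfrac12(\rho_x+\rho_y)\,.
\end{equation*}
Then $\langle k_e,h\rangle=\nabla_eh$ and $\langle\bar\rho_e,h\rangle=\bar h_e$ for $h\in H$. Moreover, $|k_e|\leq\min(1,2\sigma)$ and $|\bar\rho_e|\leq\sigma$. Testing against elements of $H$ shows that
\begin{equation}\label{eq:frame}
  \sum_ek_e\otimes k_e=I\,,\qquad\Big|\sum_ea_ek_e\Big|^2\leq\sum_ea_e^2\,,\qquad b_x=\sum_{y\sim x}(\rho_x-\rho_y)
\end{equation}
for all $a\in\R^E$ and $x\in\Lambda$. We also use the discrete product rule
\begin{equation}\label{eq:prod}
  \nabla_e(hh')=\bar h_e\nabla_eh'+\bar h'_e\nabla_eh\,.
\end{equation}

The adjoint of $D$ in $L^2(\mu)$ acts on vector fields by $D^*X=-\tr DX+\langle DU,X\rangle$. Let $L=-D^*D$.

\begin{lemm}[Bochner estimates]\label{lem:bochner}\mbox{}
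\begin{enumerate}[(i)]
  \item Every vector field $X\in H^{1,2}(\mu)$ satisfies $\norm{D^*X}^2\leq\norm{DX}^2+\kappa\norm{X}^2$.
  \item The operator $L$ is invertible on $L_0^2(\mu)$. For $u\in L_0^2(\mu)$, the vector field $g=D(-L)^{-1}u$ satisfies $\norm{g}_{1,2}\leq\norm{u}$, and $\Ex\langle g,Dv\rangle=\Ex[uv]$ for all $v\in H^{1,2}(\mu)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $X\in C_c^\infty$, two integrations by parts give
\begin{equation*}
  \norm{D^*X}^2=\Ex\big[\tr((DX)^2)+D^2U(X,X)\big]\,.
\end{equation*}
Together with \eqref{eq:hess} and density, this proves (i). For $X=Dv$ it yields $\norm{Dv}_{1,2}\leq\norm{Lv}$. This extends to the domain of $L$, because $C_c^\infty$ is a core, see e.g.\ \cite[Section~2]{EL2}. Finally, \eqref{eq:hess} implies the Poincar\'e inequality $\Var_\mu(v)\leq\norm{Dv}^2$ \cite{BGL}, so that $L$ is invertible on $L_0^2(\mu)$.
\end{proof}

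By Caffarelli's contraction theorem \cite{Caf}, the lower bound in \eqref{eq:hess} implies that $\mu$ is the image of the standard Gaussian measure on $H$ under a $1$-Lipschitz map. Since $F_e$ is centred and $\kappa$-Lipschitz, it follows that
\begin{equation}\label{eq:tail}
  \mu(|F_e|>K)\leq2\exp\big(-K^2/(2\kappa^2)\big)\qquad\text{for all }K>0\,.
\end{equation}
The contraction theorem also leads to the following estimate, which is proved in Appendix~\ref{ssec:mult}. It does not depend on the size of the matrices. Derivatives along an orthonormal basis of $H$ are denoted by $D_i$.

\begin{lemm}[Multiplier estimate]\label{lem:mult}
Let $Y$ be a $C^1$ map from $H$ into the symmetric operators, or into the antisymmetric operators, on a Euclidean space $W$. Suppose that $\Ex Y=0$ and that, everywhere on $H$,
\begin{equation*}
  \sum_i|(D_iY)w|^2\leq v^2|w|^2\qquad\text{for all }w\in W\,.
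\end{equation*}
Then $\norm{Yg}\leq\pi v\norm{g}_{1,2}$ for all $W$-valued functions $g\in H^{1,2}(\mu)$.
\end{lemm}

\section{The divergence lemma for event chains}\label{sec:div}

A function $f$ on $H\times\Lambda$ decomposes as
\begin{equation*}
  f=\Pi f+\psi\,,\qquad\Pi f=\frac1N\sum_xf_x\,.
\end{equation*}
Since $\sum_x\psi_x=0$, the remainder $\psi$ is a vector field on $H$. Conversely, we regard vector fields on $H$ as functions on $H\times\Lambda$. A vector field thus has two norms, and by \eqref{eq:sup},
\begin{equation}\label{eq:micro}
  \norm{\psi}_{\Lh}\leq\sigma\norm{\psi}\,.
\end{equation}
For functions $f,h$ on $H\times\Lambda$, we define
\begin{align*}
  \A(f,h)&=\sum_x\Ex[h_x\,\partial_xf_x]-\sum_e\Ex[F_e\,\bar h_e\nabla_ef]\,,\\
  \Scal(f,h)&=\sum_e\Ex\big[\big(\gamma+\tfrac12|F_e|\big)\nabla_ef\,\nabla_eh\big]\,.
\end{align*}
For $e=(x,y)$ we have $F_{xy}^+h_x-F_{yx}^+h_y=\frac12|F_e|\nabla_eh+F_e\bar h_e$. Therefore
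\begin{equation}\label{eq:forms}
  N(\hat Lf,h)_{\Lh}=\A(f,h)-\Scal(f,h)\,.
\end{equation}
If $f$ and $h$ are locally in $H^{1,2}$ and one of them has compact support, then
\begin{equation}\label{eq:anti}
  \A(f,h)+\A(h,f)=\sum_x\Ex[\partial_x(f_xh_x)]-\sum_e\Ex[F_e\nabla_e(fh)]=0\,.
\end{equation}
Here we used \eqref{eq:prod}, the identity $\partial_xU=\sum_{y\sim x}F_{xy}$ and an integration by parts. Furthermore, $\sum_xb_x=0$ and $\sum_xh_xb_x=h$ for $h\in H$. For a function $v$ of $\phi$ alone, this gives
\begin{equation}\label{eq:macro}
  \A(v,f)=\Ex\langle Dv,f-\Pi f\rangle\,.
\end{equation}

\begin{theo}[Divergence lemma for event chains]\label{thm:div}
Let $u\in L_0^2(\mu)$. Then the vector field $g=D(-L)^{-1}u$ solves $D^*g=u$ with $\norm{g}_{1,2}\leq\norm{u}$, and
\begin{align}
  \Scal(g,g)&\leq(\gamma+\pi\kappa\sigma)\norm{u}^2\,,\label{eq:Sbound}\\
  |\A(\psi,g)|&\leq6\kappa\sigma\norm{\psi}\norm{u}\label{eq:Abound}
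\end{align}
for every compactly supported Lipschitz vector field $\psi$.
\end{theo}

\begin{rema}[Related works]
The divergence lemmas in \cite{CLW,EL2} bound the solution and its derivative in $L^2$. This suffices if the velocity is refreshed completely, as in the bounds for piecewise deterministic samplers in \cite{ADNR,LW}. Here the velocity is the active vertex, which only moves by nearest-neighbour steps. Accordingly, \eqref{eq:Abound} is a bound in $H^{-1}$ of the graph. For Gaussian fields on $\Z^d$ with $d\geq3$, estimates of this kind appear in the sector conditions used by Horv\'ath, T\'oth and Vet\H{o} \cite{HTV} to prove a central limit theorem for the walk, see also \cite{TTV}. They rest on the Wiener chaos decomposition and Fourier analysis, neither of which is available here.
\end{rema}

We first outline the proof of \eqref{eq:Abound}. The form $\A(\psi,g)$ contains the values $\psi_x$, whereas $\norm\psi$ only controls differences along edges. Using $|\psi_x|\leq\sigma|\psi|$ at each vertex separately would lose a factor $\sqrt N$. Instead, we split the force into a gradient part and a divergence-free part. The gradient part combines with the transport term into a divergence on $H$, whose second moment is controlled by Lemma~\ref{lem:bochner}. The divergence-free part, which vanishes for the Gaussian free field, acts as an antisymmetric random matrix, much like a flux corrector in homogenisation. It is controlled by Lemma~\ref{lem:mult}.

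\begin{proof}[Proof of Theorem~\ref{thm:div}]
The first assertion is Lemma~\ref{lem:bochner}(ii). It remains to prove \eqref{eq:Sbound} and \eqref{eq:Abound} for an arbitrary vector field $g\in H^{1,2}(\mu)$, with $\norm{g}_{1,2}$ in place of $\norm u$.

The function $F_e$ is centred, and $|DF_e|\leq\kappa|k_e|\leq2\kappa\sigma$. Lemma~\ref{lem:mult} with $W=\R$ gives
\begin{equation*}
  \Ex\big[|F_e|(\nabla_eg)^2\big]\leq\norm{F_e\nabla_eg}\,\norm{\nabla_eg}\leq2\pi\kappa\sigma\norm{\nabla_eg}_{1,2}^2\,.
\end{equation*}
Since $\sum_e\norm{\nabla_eg}_{1,2}^2=\norm{g}_{1,2}^2$, this proves \eqref{eq:Sbound}.

For \eqref{eq:Abound}, we may assume by density that $g\in C_c^\infty$. Let $\partial_e$ be the derivative along $k_e$, and let $\partial_e^*=-\partial_e+\partial_eU$. By the last identity in \eqref{eq:frame} and by \eqref{eq:prod},
\begin{equation*}
  \sum_x\psi_x\,\partial_xg_x=\sum_{e=(x,y)}(\psi_x\,\partial_eg_x-\psi_y\,\partial_eg_y)=\sum_e\big(\bar\psi_e\,\partial_e\nabla_eg+\nabla_e\psi\,\partial_e\bar g_e\big)\,.
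\end{equation*}
Put $J_e=F_e-\partial_eU$. Then \eqref{eq:anti} yields
\begin{equation}\label{eq:three}
  \A(\psi,g)=-\A(g,\psi)=-\sum_e\Ex[\nabla_e\psi\,\partial_e\bar g_e]+\sum_e\Ex[\bar\psi_e\,\partial_e^*\nabla_eg]+\sum_e\Ex[J_e\bar\psi_e\nabla_eg]\,.
\end{equation}
We estimate the three sums in turn.

\emph{Step 1: The first sum.} We have $\partial_e\bar g_e=\langle\bar\rho_e,(Dg)k_e\rangle$. By \eqref{eq:frame},
\begin{equation*}
  \sum_e(\partial_e\bar g_e)^2\leq\sigma^2\sum_e|(Dg)k_e|^2=\sigma^2|Dg|^2\,.
\end{equation*}
The first sum is thus at most $\sigma\norm\psi\norm{Dg}$ in absolute value.

\emph{Step 2: The gradient part of the force.} Let $(\varepsilon_i)$ be an orthonormal basis of $H$, and define constant operators on $H$ by
\begin{equation*}
  B_ih=\sum_e\langle\varepsilon_i,\bar\rho_e\rangle\,(\nabla_eh)\,k_e\,.
\end{equation*}
By \eqref{eq:frame},
\begin{equation}\label{eq:B}
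  \sum_i|B_ih|^2\leq\sum_e\sum_i\langle\varepsilon_i,\bar\rho_e\rangle^2(\nabla_eh)^2\leq\sigma^2|h|^2\,.
\end{equation}
We have $\bar\psi_e=\sum_i\langle\psi,\varepsilon_i\rangle\langle\varepsilon_i,\bar\rho_e\rangle$, and $D^*(\alpha k_e)=\partial_e^*\alpha$ for scalar functions $\alpha$. Hence the second sum in \eqref{eq:three} equals $\sum_i\Ex[\langle\psi,\varepsilon_i\rangle D^*(B_ig)]$. Applying Lemma~\ref{lem:bochner}(i), and then \eqref{eq:B} to $g$ and to each column of $Dg$, we obtain
\begin{equation*}
  \sum_i\norm{D^*(B_ig)}^2\leq\sum_i\big(\norm{B_iDg}^2+\kappa\norm{B_ig}^2\big)\leq\kappa\sigma^2\norm g_{1,2}^2\,.
\end{equation*}
By the Cauchy-Schwarz inequality, the second sum is at most $\sqrt\kappa\,\sigma\norm\psi\norm g_{1,2}$ in absolute value.

\emph{Step 3: The divergence-free part of the force.} For $h\in H$, both $\sum_eF_e\nabla_eh$ and $\sum_e\partial_eU\,\nabla_eh$ are equal to $\diff U(h)$. As constants have no gradient, it follows that
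\begin{equation}\label{eq:divfree}
  \sum_eJ_e\nabla_eh=0\qquad\text{for all }h\in\R^\Lambda\,.
\end{equation}
Moreover, $\partial_eU=\nabla_e(DU)$ is a discrete gradient. Hence $J$ is the orthogonal projection of $F$ in $\ell^2(E)$ onto the space of divergence-free flows. In particular, $J$ is centred and $\kappa$-Lipschitz. Define an operator $Y=Y(\phi)$ on $H$ by
\begin{equation*}
  Yh=\sum_eJ_e\,(\nabla_eh)\,\bar\rho_e\,,
\end{equation*}
so that the third sum in \eqref{eq:three} is $\Ex\langle\psi,Yg\rangle$. Then $\Ex Y=0$. By \eqref{eq:prod} and \eqref{eq:divfree},
\begin{equation*}
  \langle h',Yh\rangle+\langle h,Yh'\rangle=\sum_eJ_e\nabla_e(hh')=0\,,
\end{equation*}
so $Y$ is antisymmetric. For fixed $h$, the Jacobian of $\phi\mapsto Y(\phi)h$ is the composition of $DJ$ with the map $a\mapsto\sum_ea_e(\nabla_eh)\bar\rho_e$ from $\ell^2(E)$ to $H$. The former has operator norm at most $\kappa$. The latter has squared Hilbert-Schmidt norm $\sum_e(\nabla_eh)^2|\bar\rho_e|^2\leq\sigma^2|h|^2$. Thus
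\begin{equation*}
  \sum_i|(D_iY)h|^2\leq\kappa^2\sigma^2|h|^2\,.
\end{equation*}
By Lemma~\ref{lem:mult}, the third sum is at most $\pi\kappa\sigma\norm\psi\norm g_{1,2}$ in absolute value.

Since $1+\sqrt\kappa+\pi\kappa\leq6\kappa$, the three steps prove \eqref{eq:Abound}.
\end{proof}

\section{Optimal relaxation of event chain Monte Carlo}\label{sec:opt}

\subsection{Event chains as lifts}

The field moves at bounded speed, so the jump rates stay bounded on bounded time intervals and the process with generator \eqref{eq:gen} does not explode. Let $f\in C_c^\infty(H\times\Lambda)$. We show in Appendix~\ref{ssec:reg} that, on bounded time intervals, $\hat P_tf$ is Lipschitz in $(t,\phi)$, has compact support, and satisfies $\partial_t\hat P_tf=\hat L\hat P_tf$ almost everywhere. By \eqref{eq:forms} and \eqref{eq:anti}, $\int\hat P_tf\diff\hat\mu$ does not depend on $t$. Hence $\hat\mu$ is invariant and $(\hat P_t)$ is a contraction semigroup on $\Lh$.

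In the rest of this section we write
\begin{equation*}
  f_t=\hat P_tf-\int f\diff\hat\mu\,,\qquad u_t=\Pi f_t\,,\qquad\psi_t=f_t-u_t\,.
\end{equation*}
Again by \eqref{eq:forms} and \eqref{eq:anti}, for $0\leq s\leq t$,
\begin{equation}\label{eq:energy}
  \int_s^t\Scal(\psi_r,\psi_r)\diff r=\frac N2\big(\norm{f_s}_{\Lh}^2-\norm{f_t}_{\Lh}^2\big)\leq\frac N2\norm{f_s}_{\Lh}^2\,.
\end{equation}

For $u\in C_c^\infty(H)$ we have $(\hat Lu)_x=\partial_xu$ and $\sum_x\partial_xu=0$. Thus \eqref{eq:lift} holds with
\begin{equation*}
  \mathcal E(u,u)=\frac1{2N}\sum_x\Ex(\partial_xu)^2\,.
\end{equation*}
This is the Dirichlet form of the overdamped Langevin diffusion in the $\ell^2(\Lambda)$ metric, slowed down by the factor $N$. Its relaxation time $t_\rel(P)$ lies between $2N/(\kappa\lambda_1)$ and $2N/\lambda_1$, where $\lambda_1$ is the spectral gap of the graph Laplacian. As in \cite{EL1}, we call the lift \emph{optimal} if $t_\rel(\hat P)$ is at most a constant multiple of $\sqrt{t_\rel(P)}$.

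\subsection{Space-time Poincar\'e inequality for event chains}

The next inequality is only required along trajectories of the semigroup, like the flow Poincar\'e inequalities of \cite{EGHLM}. We prove it by differentiating a cross term as in \cite{DMS}, built from the vector field of Theorem~\ref{thm:div}.

\begin{theo}[Space-time Poincar\'e inequality]\label{thm:stpi}
For all $\gamma\geq0$, $f\in C_c^\infty(H\times\Lambda)$ and $0\leq s\leq t$,
\begin{equation*}
  \int_s^t\norm{f_r}_{\Lh}^2\diff r\leq N(\gamma+6\kappa\sigma)\norm{f_s}_{\Lh}^2+75\kappa^2\sigma^2\int_s^t\norm{\psi_r}^2\diff r\,.
\end{equation*}
\end{theo}

\begin{proof}
Let $g_r=D(-L)^{-1}u_r$ and
\begin{equation*}
  C(r)=N(f_r,g_r)_{\Lh}=N(\psi_r,g_r)_{\Lh}\,.
\end{equation*}
By \eqref{eq:micro} and $\norm{g_r}\leq\norm{u_r}$,
\begin{equation}\label{eq:Csize}
  |C(r)|\leq N\sigma\norm{\psi_r}_{\Lh}\norm{u_r}\leq\frac{N\sigma}2\norm{f_r}_{\Lh}^2\,.
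\end{equation}
The map $r\mapsto f_r$ is locally Lipschitz in $\Lh$, and $g_r$ is a bounded linear function of $f_r$. Hence $C$ is locally Lipschitz. We omit the index $r$ and denote time derivatives by a dot. By \eqref{eq:macro} and Lemma~\ref{lem:bochner}(ii), $\A(u,g)=\Ex\langle Du,g\rangle=\norm u^2$. Thus \eqref{eq:forms} gives, for almost every $r$,
\begin{equation}\label{eq:Cdot}
  \dot C=\norm u^2+\A(\psi,g)-\Scal(\psi,g)+N(\psi,\dot g)_{\Lh}\,.
\end{equation}

To bound the last term, let $v=(-L)^{-1}\dot u$, so that $\dot g=Dv$. By \eqref{eq:forms}, \eqref{eq:anti} and \eqref{eq:macro},
\begin{equation*}
  \norm{\dot g}^2=\Ex[\dot uv]=(\hat Lf_r,v)_{\Lh}=-\frac1N\Ex\langle\dot g,\psi\rangle\,.
\end{equation*}
Hence $\norm{\dot g}\leq\norm\psi/N$, and \eqref{eq:micro} yields $N|(\psi,\dot g)_{\Lh}|\leq\sigma^2\norm\psi^2$.

For the other two terms, Theorem~\ref{thm:div} and the Cauchy-Schwarz inequality for $\Scal$ give
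\begin{align*}
  |\A(\psi,g)|&\leq\tfrac14\norm u^2+36\kappa^2\sigma^2\norm\psi^2\,,\\
  |\Scal(\psi,g)|&\leq\tfrac14\norm u^2+(\gamma+\pi\kappa\sigma)\Scal(\psi,\psi)\,.
\end{align*}
We insert these bounds into \eqref{eq:Cdot} and use $\norm{f_r}_{\Lh}^2\leq\norm u^2+\sigma^2\norm\psi^2$. This results in
\begin{equation*}
  \norm{f_r}_{\Lh}^2\leq2\dot C+2(\gamma+\pi\kappa\sigma)\Scal(\psi,\psi)+75\kappa^2\sigma^2\norm\psi^2\,.
\end{equation*}
Now integrate over $[s,t]$. By \eqref{eq:Csize} and \eqref{eq:energy}, the first two terms contribute at most $N(2\sigma+\gamma+\pi\kappa\sigma)\norm{f_s}_{\Lh}^2$, which proves the claim.
\end{proof}

\subsection{Optimality of event chains with local refreshment}

\begin{theo}[Relaxation time of ECMC]\label{thm:main}
Let $(\Lambda,E)$ be any finite connected graph, and let Assumption~\ref{ass} hold. Then the upper bound in \eqref{eq:main} holds for all $\gamma>0$, and the lower bound holds for all $\gamma\geq0$. In particular, for $\gamma=5\kappa\sigma$,
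\begin{equation*}
  \frac1{12\kappa}\,N\sigma\ \leq\ t_\rel(\hat P)\ \leq\ 145\kappa\,N\sigma\,.
\end{equation*}
\end{theo}

\begin{proof}
\emph{Upper bound.} We have $\gamma\norm\psi^2\leq\Scal(\psi,\psi)$ and $6\kappa\sigma\leq\gamma+9\kappa^2\sigma^2/\gamma$. Since $\norm{f_r}_{\Lh}$ is non-increasing, Theorem~\ref{thm:stpi} and \eqref{eq:energy} yield
\begin{equation*}
  t\norm{f_t}_{\Lh}^2\leq\int_0^t\norm{f_r}_{\Lh}^2\diff r\leq N\Big(2\gamma+\frac{47\kappa^2\sigma^2}\gamma\Big)\norm{f_0}_{\Lh}^2\,.
\end{equation*}
By density, this holds for all $f\in\Lh$. The bound follows from $2\eul^2\leq15$ and $47\eul^2\leq350$.

\emph{Lower bound.} Choose $x$ with $|\rho_x|=\sigma$. Let $h$ be the function $\phi_x-\Ex\phi_x$, truncated to the interval $[-2\sigma,2\sigma]$. By the Poincar\'e inequality, $\Var_\mu(\phi_x)\leq\sigma^2$, so the truncation is inactive with probability at least $\frac34$. An integration by parts in the direction $\rho_x$ gives
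\begin{equation*}
  \tfrac34\sigma^2\leq\Ex\langle Dh,\rho_x\rangle=\Ex\big[(h-\Ex h)\langle DU,\rho_x\rangle\big]\leq\Var_\mu(h)^{1/2}\sqrt\kappa\,\sigma\,,
\end{equation*}
because $\Ex\langle DU,\rho_x\rangle^2=\Ex D^2U(\rho_x,\rho_x)\leq\kappa\sigma^2$. Thus $\Var_\mu(h)\geq9\sigma^2/(16\kappa)$.

Let $(\Phi_t,X_t)$ be the stationary process, with expectation $\mathbf E$. The height at $x$ has velocity $1_{\{X_t=x\}}-\frac1N$, so its increment over $[0,t]$ has mean absolute value at most $2t/N$. For $t>t_\rel(\hat P)$, it follows that
\begin{equation*}
  2(1-\eul^{-1})\Var_\mu(h)\leq\mathbf E\big(h(\Phi_t)-h(\Phi_0)\big)^2\leq4\sigma\cdot\frac{2t}N\,.
\end{equation*}
This implies $t\geq N\sigma/(12\kappa)$.
\end{proof}

The proof of the lower bound does not involve the jump rates. It applies to every Markov process with invariant measure $\hat\mu$ that raises the active height at unit speed, however the next active vertex is chosen.

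\begin{coro}[Tori]\label{cor:torus}
Let $\Lambda=\Z_n^d$ with $n\geq3$, and let $\gamma=5\kappa\sigma$. Up to constants depending only on $d$ and $\kappa$,
\begin{equation*}
  t_\rel(\hat P)\asymp\begin{cases}n^{3/2}&\text{for }d=1\,,\\ n^2\sqrt{\log n}&\text{for }d=2\,,\\ n^d&\text{for }d\geq3\,.\end{cases}
\end{equation*}
For $d=1$, ECMC is an optimal lift. For $d\geq3$, the order $n^d$ holds for every fixed $\gamma>0$.
\end{coro}

\begin{proof}
The quantity $\sigma^2=N^{-1}\tr G$ is of order $n$, $\log n$ and $1$ in the three cases. For $d=1$ we have $\lambda_1\asymp n^{-2}$, and hence $t_\rel(P)\asymp n^3$.
\end{proof}

\begin{rema}[Computational cost]
In equilibrium, the expected number of jumps per unit time is $N^{-1}\sum_e(2\gamma+\Ex|F_e|)$. By the Poincar\'e inequality, $\Ex|F_e|\leq2\kappa\sigma$. For $\gamma=5\kappa\sigma$, one relaxation time therefore takes $O(\kappa^2\sigma^2|E|)$ jumps. The maximal effective resistance $\max_{x,y}|\rho_x-\rho_y|^2$ lies between $\sigma^2$ and $4\sigma^2$. For fixed $\kappa$, the cost is thus at most of the order of the commute time of the simple random walk. On $\Z_n^d$, it is $O(n)$, $O(\log n)$ and $O(1)$ jumps per vertex for $d=1$, $d=2$ and $d\geq3$. It is also $O(1)$ per vertex on expanders of bounded degree.
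\end{rema}

\subsection{Event chains without refreshment}

For $\gamma=0$, the form $\Scal$ degenerates wherever a force vanishes. However, the transport moves a vanishing force away from zero. This restores the missing dissipation after integration in time, unless a neighbouring force is very large. Let $\Delta$ denote the maximal degree of the graph.

\begin{lemm}\label{lem:zero}
Let $\gamma=0$, $K\geq\kappa$, $f\in C_c^\infty(H\times\Lambda)$ and $1\leq s\leq t$. Then
\begin{equation*}
  \int_s^t\norm{\psi_r}^2\diff r\leq700\,\Delta KN\norm{f_{s-1}}_{\Lh}^2+8N^3(t-s)\exp\Big(-\frac{K^2}{2\kappa^2}\Big)\norm f_\infty^2\,.
\end{equation*}
\end{lemm}

\begin{proof}
We write $e'\approx e$ if the edges $e'$ and $e$ have a common vertex, including the case $e'=e$. Let
\begin{equation*}
  q_e(r,\phi)=|F_e(\phi)|\big(\nabla_ef_r(\phi)\big)^2\qquad\text{and}\qquad\alpha_e=\int_{s-1}^t\Ex\,q_e(r,\cdot)\diff r\,.
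\end{equation*}
By \eqref{eq:energy}, $\sum_e\alpha_e\leq N\norm{f_{s-1}}_{\Lh}^2$. We set $\delta=1/(12\Delta K)$. Since $\norm{\psi_r}^2=\sum_e\Ex(\nabla_ef_r)^2$, it suffices to fix an edge $e=(x,y)$, to estimate $\int_s^t\Ex(\nabla_ef_r)^2\diff r$ on three sets that cover $H$, and to sum over $e$.

\emph{Case 1: $|F_{e'}|>K$ for some $e'\approx e$.} By \eqref{eq:tail}, this set has measure at most $4\Delta\exp(-K^2/(2\kappa^2))$. As $(\nabla_ef_r)^2\leq4\norm f_\infty^2$ and $\Delta|E|\leq N^3/2$, the sum over $e$ is bounded by the second term in the claim.

\emph{Case 2: $|F_e|\geq\delta$.} Here $(\nabla_ef_r)^2\leq q_e/\delta$, so the contribution is at most $12\Delta K\alpha_e$.

\emph{Case 3: $|F_e|<\delta$, and $|F_{e'}|\leq K$ for all $e'\approx e$.} We connect both $(r,\phi,x)$ and $(r,\phi,y)$ to the point $(r-6\delta,\phi+2\delta b_x+4\delta b_y,x)$. Along the connecting paths, time decreases at unit speed while the active height rises.
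\begin{itemize}
  \item The first path raises $x$ by $2\delta$, switches to $y$, raises $y$ by $4\delta$, and switches to $x$.
  \item The second path raises $y$ by $4\delta$, switches to $x$, and raises $x$ by $2\delta$.
\end{itemize}
At the three switches, $\nabla_e\phi$ has changed by $2\delta$, $-2\delta$ and $-4\delta$. Since $V_e''\geq1$, we have $|F_e|\geq\delta$ at each of these points. Every switch therefore changes the value of $f$ by at most $(q_e/\delta)^{1/2}$, evaluated at the point of the switch.

Along both paths, the forces change by at most $4\kappa\delta\leq K$, so that $|F_{e'}|\leq2K$ for all $e'\approx e$. This has two consequences. Firstly, by \eqref{eq:duhamel} and the Cauchy-Schwarz inequality, the derivative of $f$ along a path is at most
\begin{equation*}
  (2\Delta K)^{1/2}\Big(\sum_{e'\approx e}q_{e'}\Big)^{1/2}
\end{equation*}
in absolute value. Secondly, $U$ changes by at most $6\delta\cdot2\Delta K=1$ along a path, so the density of $\mu$ changes by a factor of at most $3$.

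Each point on the paths is a translate of $(r,\phi)$ by a fixed vector, and the two paths have total duration $12\delta$. By Minkowski's inequality and a change of variables, the square root of the contribution of Case 3 is at most
\begin{equation*}
  \sqrt3\,\Big(3\delta^{-1/2}\alpha_e^{1/2}+12\delta(2\Delta K)^{1/2}\Big(\sum_{e'\approx e}\alpha_{e'}\Big)^{1/2}\Big)\,.
\end{equation*}
The contribution is thus at most $648\Delta K\alpha_e+12\sum_{e'\approx e}\alpha_{e'}$.

Summed over $e$, Cases 2 and 3 contribute at most $684\Delta K\sum_e\alpha_e$.
\end{proof}

\begin{theo}[The classical algorithm]\label{thm:zero}
Let $\gamma=0$, and let Assumption~\ref{ass} hold. There is a universal constant $c$ such that for every $\epsilon\in(0,\frac12]$ and every bounded measurable function $f$,
\begin{equation*}
  \norm[\Big]{\hat P_tf-\int f\diff\hat\mu}_{\Lh}\leq\epsilon\norm f_\infty\qquad\text{for all }t\geq c\,\kappa^3\Delta\,\sigma^2N\log\frac1\epsilon\,\sqrt{\log\frac{\kappa N}\epsilon}\,.
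\end{equation*}
For these $t$, every initial law $\nu$ satisfies $\norm{\nu\hat P_t-\hat\mu}_{\mathrm{TV}}\leq\epsilon\,\chi^2(\nu\mid\hat\mu)^{1/2}$.
\end{theo}

\begin{proof}
By approximation, we may assume that $f\in C_c^\infty$ and $\norm f_\infty\leq1$. Applying \eqref{eq:sup} to $h=b_x$ gives $\sigma^2\geq1/(4\Delta)$, and hence $\sigma\leq2\Delta\sigma^2$. Since effective resistances are at most $N$, we also have $\sigma^2\leq N$. We set
\begin{equation*}
  K^2=2\kappa^2\log\frac{2400\kappa^2N^4}{\epsilon^2}\qquad\text{and}\qquad T=c'\kappa^2\sigma^2\Delta KN\,,
\end{equation*}
where $c'$ is a sufficiently large universal constant. In particular, $T\geq1$. We apply Theorem~\ref{thm:stpi} and Lemma~\ref{lem:zero} on the interval $[r+1,r+1+T]$ and divide by $T$. By monotonicity of the norm,
\begin{equation*}
  \norm{f_{r+1+T}}_{\Lh}^2\leq\frac12\norm{f_r}_{\Lh}^2+600\kappa^2N^4\exp\Big(-\frac{K^2}{2\kappa^2}\Big)=\frac12\norm{f_r}_{\Lh}^2+\frac{\epsilon^2}4
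\end{equation*}
for all $r\geq0$. After $j=\lceil\log_2(2/\epsilon^2)\rceil$ iterations, we obtain $\norm{f_{j(T+1)}}_{\Lh}\leq\epsilon$. This proves the first assertion. The second follows by applying the Cauchy-Schwarz inequality to $\int(\frac{\diff\nu}{\diff\hat\mu}-1)f_t\diff\hat\mu$.
\end{proof}

\begin{rema}
Theorem~\ref{thm:zero} shows that on $\Z_n^d$ with $d\geq2$, the classical algorithm has no polynomial critical slowing down for bounded observables. It does not bound the operator norm on $L_0^2(\hat\mu)$, and for $d=1$ it does not reach the order $n^{3/2}$. The rate $\gamma\asymp\sigma$ in Theorem~\ref{thm:main} agrees with the effective diffusivity that the self-avoiding walk is expected to generate by itself on the scale $n$, see \cite{TTV} for bounds in this direction. This suggests that the order $N\sigma$ is also correct for $\gamma=0$, which we have not proved. Sharp mixing times from a deterministic initial field remain open as well.
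\end{rema}

\appendix
\section{Appendix}\label{sec:app}

\subsection{Proof of the multiplier estimate}\label{ssec:mult}

We first treat linear functions of a Gaussian vector. The general case is reduced to this one by the rotation argument of Maurey and Pisier \cite{Pisier}.

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
\emph{Step 1.} Let $\zeta$ be a standard Gaussian vector in $H$. Let $A_i$ be fixed operators on $W$ with $A_i^\top=\pm A_i$ and $\sum_i|A_iw|^2\leq v^2|w|^2$ for all $w\in W$. Let $h\colon H\to W$ be bounded and Lipschitz. In this step, all norms refer to the law of $\zeta$. With $D_i^*=-D_i+\zeta_i$, we have
\begin{equation*}
  \sum_i\zeta_iA_ih=\sum_iA_iD_ih+\sum_iD_i^*(A_ih)\,.
\end{equation*}
For a unit vector $w$, we have $\sum_i\langle A_i^\top w,D_ih\rangle\leq v|Dh|$. The first sum therefore has norm at most $v\norm{Dh}$. To each component of the second sum we apply Lemma~\ref{lem:bochner}(i) for the Gaussian measure, which gives
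\begin{equation*}
  \norm[\Big]{\sum_iD_i^*(A_ih)}^2\leq\sum_i\norm{A_ih}^2+\sum_{i,j}\norm{A_iD_jh}^2\leq v^2\norm h_{1,2}^2\,.
\end{equation*}
Altogether,
\begin{equation}\label{eq:gauss}
  \norm[\Big]{\sum_i\zeta_iA_ih(\zeta)}\leq2v\norm h_{1,2}\,.
\end{equation}

\emph{Step 2.} By density and Fatou's lemma, we may assume that $g\in C_c^\infty$. Let $\Psi$ be a $1$-Lipschitz map that sends the standard Gaussian measure to $\mu$. Put $\tilde Y=Y\circ\Psi$ and $\tilde g=g\circ\Psi$. Since $D\Psi$ is a contraction, we have $\sum_i|(D_i\tilde Y)w|^2\leq v^2|w|^2$ and $|D\tilde g|\leq|Dg|\circ\Psi$ almost everywhere.

Let $\xi$ and $\xi'$ be independent standard Gaussian vectors, and set
\begin{equation*}
  \xi_\theta=\xi\cos\theta+\xi'\sin\theta\,,\qquad\zeta_\theta=-\xi\sin\theta+\xi'\cos\theta\,.
\end{equation*}
For each $\theta$, the vectors $\xi_\theta$ and $\zeta_\theta$ are again independent and standard Gaussian. Moreover, $\frac{\diff}{\diff\theta}\xi_\theta=\zeta_\theta$ and $\xi=\xi_\theta\cos\theta-\zeta_\theta\sin\theta$. As $\tilde Y(\xi')$ is centred, the inequalities of Jensen and Minkowski give
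\begin{equation*}
  \norm{Yg}\leq\norm[\big]{(\tilde Y(\xi)-\tilde Y(\xi'))\tilde g(\xi)}_{L^2}\leq\int_0^{\pi/2}\norm[\Big]{\sum_i(\zeta_\theta)_i\,D_i\tilde Y(\xi_\theta)\,\tilde g(\xi)}_{L^2}\diff\theta\,.
\end{equation*}
Conditionally on $\xi_\theta=z$, we apply \eqref{eq:gauss} with $A_i=D_i\tilde Y(z)$ and $h(\zeta)=\tilde g(z\cos\theta-\zeta\sin\theta)$. Squaring and integrating over $z$ shows that the integrand above is at most $2v\norm g_{1,2}$. This proves the lemma.
\end{proof}

\subsection{Regularity of the semigroup}\label{ssec:reg}

Let $Q$ denote the jump part of the generator \eqref{eq:gen}, and let $f\in C_c^\infty(H\times\Lambda)$. Conditioning on the first jump yields the backward equation in the integrated form
\begin{equation}\label{eq:duhamel}
  \hat P_tf(\phi,x)=f(\phi+tb_x,x)+\int_0^t(Q\hat P_{t-r}f)(\phi+rb_x,x)\diff r\,.
\end{equation}
Fix $T>0$. Since the field moves at bounded speed, the functions $\hat P_tf$ with $t\leq T$ are supported in a common compact set. They are bounded by $\norm f_\infty$, and the coefficients of $Q$ are bounded and Lipschitz on compact sets. For $h\in H$ with $|h|\leq1$, let
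\begin{equation*}
  m(t)=\sup_{\phi,x}|\hat P_tf(\phi+h,x)-\hat P_tf(\phi,x)|\,.
\end{equation*}
By \eqref{eq:duhamel}, $m(t)\leq c|h|+c\int_0^tm(r)\diff r$ for $t\leq T$, with a constant $c$ that does not depend on $h$. By Gr\"onwall's inequality, $\hat P_tf$ is Lipschitz in $\phi$, uniformly for $t\leq T$. Equation \eqref{eq:duhamel} also shows that $r\mapsto\hat P_{t-r}f(\phi+rb_x,x)$ has the bounded derivative $-(Q\hat P_{t-r}f)(\phi+rb_x,x)$. Hence $\hat P_tf$ is jointly Lipschitz in $(t,\phi)$, and $\partial_t\hat P_tf=\hat L\hat P_tf$ almost everywhere.

\end{document}
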